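\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\der}{\mathrm d}
\newcommand{\tg}{\widetilde g}
\newcommand{\Sch}{\mathsf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
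\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}

\begin{document}
\title[Reducible holonomy and linear Fefferman-Graham equations]{Reducible conformal holonomy and the linearity of the Fefferman-Graham equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson, Leistner, Lischewski and Nurowski reduced the Fefferman-Graham equations to a quadratic system when the conformal holonomy preserves a totally null subspace. We show that for reducible conformal holonomy a Ricci-flat ambient expansion is determined, locally on a dense open set, by a linear equation, with two families of exceptions. In these the holonomy contains the special linear or the symplectic algebra of an invariant null subspace of dimension at least three. For both families, and in every signature in which they can occur, we construct polynomial metrics whose quadratic system has no solution satisfying a linear equation of this kind. Outside neutral signature this determines exactly which reducible algebras force linearity.
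\end{abstract}
\maketitle

\section{Introduction and main results}

Let $(M,[g])$ be a connected smooth conformal manifold of signature $(n_+,n_-)$ and dimension $n\ge3$. The ambient construction of Fefferman and Graham \cite{FG} asks for a $\rho$-dependent symmetric tensor $h$ on $M$, vanishing at $\rho=0$, for which
\begin{equation}\label{amb}
\tg=2\,\der t\,\der(\rho t)+t^2(g+h)
\end{equation}
is Ricci-flat. By a \emph{formal solution} we mean a series $h=\sum_{j\ge1}h_j\rho^j$ with $\Ric(\tg)=0$ to all orders. When $n$ is even, the $h_j$ are allowed to be polynomials in $\ell=\log|\rho|$, so that the obstruction tensor need not vanish.

These equations are nonlinear, but in several known examples \cite{ALN} they reduce to linear ones. Anderson, Leistner, Lischewski and Nurowski \cite{ALLN} asked which properties of the conformal class account for this, and gave a partial answer in terms of conformal holonomy. If the holonomy preserves a totally null subspace of dimension $p+1$, then locally on a dense open set $[g]$ contains a \emph{null Ricci Walker metric} \cite{Lis}. This is a metric with a parallel totally null distribution $\cN$, here of rank $p$, that contains the image of the Schouten tensor $\Sch$. The main theorem of \cite{ALLN} says that for such a metric $h$ can be taken divergence free and with image in $\cN$, and that the Fefferman-Graham equations then become
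\begin{equation}\label{quad}
\cF(h):=Q(h)+\cA(h)+2\Ric=0,
\end{equation}
where, with a dot for $\partial_\rho$ and $\Box=\nabla^k\nabla_k$,
\begin{align*}
\cA(h)_{ij}&=2\rho\ddot h_{ij}+(2-n)\dot h_{ij}+2R^k{}_{ij}{}^lh_{kl}-\Box h_{ij},\\
Q(h)_{ij}&=h^{kl}\nabla_k\nabla_lh_{ij}-\nabla_kh_{li}\nabla^lh^k{}_j .
\end{align*}
(The preprint version of \cite{ALLN} has a plus sign in $Q$. We derive the formula again in Proposition \ref{ricprop}.) The quadratic term is eliminated in \cite{ALLN} if $p=1$, or under the additional curvature condition $R(\cN,\cdot)=0$.

Our aim is to decide when the holonomy alone makes the equations linear. Since we prove negative as well as positive results, we use a generous notion of linearity. We call a metric \emph{adapted} if it is null Ricci Walker, with $p\ge0$, or if $\nabla\Sch=0$ and $\Sch^2=\mathrm{id}$. Metrics of the second kind are Einstein metrics and special Einstein products, suitably normalised. The adapted metrics are those associated with invariant subspaces of the conformal holonomy.

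\begin{definition}\label{lindef}
A conformal structure has \emph{linear Fefferman-Graham equations} if, near every point of a dense open set, it contains an adapted metric with a formal solution $h$ (with image in $\cN$ in the Walker case) that satisfies an equation
\begin{equation}\label{lin}
\rho\ddot h+a\dot h=L_0h+\rho L_1\dot h+f .
\end{equation}
Here $a$ is a constant, $L_0$ and $L_1$ are linear differential operators on $M$ of any order, $f$ is a tensor, and $L_0,L_1,f$ may depend polynomially on $\rho$.
\end{definition}

The equation $\cA(h)+2\Ric=0$ is of this form. Any equation \eqref{lin} determines all but at most one of the $h_j$ by a linear recursion of bounded length.

To describe the exceptional holonomies, let $\cH\subset\R^{n_++1,n_-+1}$ be totally null and choose a Witt decomposition $\cH\oplus\cE\oplus\cH^*$. The stabiliser of $\cH$ in $\fso(n_++1,n_-+1)$ is
\begin{equation}\label{stab}
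\fgl(\cH)\oplus\fso(\cE)\oplus(\cH\wedge\cE)\oplus\Lambda^2\cH .
\end{equation}
For $\fs=\fsl(\cH)$ or $\fs=\fsp(\cH)$, let $\fe(\fs)$ be the subalgebra generated by $\fs$ and $\cH\wedge\cE$. Thus $\fe(\fs)=\fs\ltimes(\cH\wedge\cH^\perp)$ if $\cE\ne0$, and $\fe(\fs)=\fs$ if $\cE=0$.

\begin{theorem}\label{main}
Assume that the conformal holonomy algebra $\hol$ of $(M,[g])$ acts reducibly, and let $\cH$ be a minimal nonzero invariant subspace. Then at least one of the following holds.
\begin{enumerate}
\item Near every point of a dense open set there is an adapted metric in $[g]$ for which \eqref{amb} is Ricci-flat with $h=2\rho\Sch+\rho^2\Sch^2$.
\item Near every point of a dense open set there are a null Ricci Walker metric in $[g]$ and a first order linear operator $\cB$, differentiating only along $\cN$, such that the solution
\begin{equation}\label{exp}
h=2\sum_{j\ge1}\frac{\rho^j}{j!}\,\cB^{j-1}\Sch
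\end{equation}
of $\ddot h=\cB\dot h$ is a formal solution with image in $\cN$.
\item The space $\cH$ is totally null, $\dim\cH\ge2$, and, for some Witt decomposition, $\hol$ contains $\fe(\fs)$ with $\fs=\fsl(\cH)$ or $\fs=\fsp(\cH)$.
\end{enumerate}
The Fefferman-Graham equations are linear unless (3) holds with $\dim\cH\ge3$.
\end{theorem}

No condition on the curvature is imposed, and $\cB$ is given explicitly in Proposition \ref{transport}. Our second result shows that none of the exceptions can be removed.

\begin{theorem}\label{sharp}
Let $p\ge2$, $n_\pm\ge p$ and $\dim\cH=p+1$. Let $\fs=\fsl(\cH)$ or, if $p$ is odd, $\fs=\fsp(\cH)$. There is a polynomial null Ricci Walker metric of signature $(n_+,n_-)$ on $\R^n$ with
\[
\fe(\fs)\subset\hol\subset\fs\ltimes(\cH\wedge\cH^\perp)
\]
whose conformal class does not have linear Fefferman-Graham equations on any nonempty open set.
\end{theorem}

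If $n_+\ne n_-$, then $\cE\neq0$ and the two bounds on $\hol$ coincide. The two theorems therefore give an equivalence, which applies in particular in all odd dimensions.

\begin{corollary}\label{iff}
Let $n_+\ne n_-$ and let $\mathfrak h\subset\fso(n_++1,n_-+1)$ be a reducible subalgebra. All conformal structures with holonomy algebra contained in $\mathfrak h$ have linear Fefferman-Graham equations if and only if $\mathfrak h$ contains no algebra $\fe(\fs)$ with $\dim\cH\ge3$.
\end{corollary}

Two questions are left open. In neutral signature both theorems hold, but they do not decide the algebras that contain $\fs$ and not $\fs\ltimes\Lambda^2\cH$ for a maximal null subspace $\cH$. Also, Theorem \ref{sharp} covers every adapted metric in the conformal class, and hence every metric to which \eqref{quad} applies, but it says nothing about the other metrics in the class.

We now compare these results with earlier work. For a non-degenerate invariant subspace, alternative (1) is known: it combines the decomposition theorem of Leitner and Armstrong \cite{Lei,Arm} with the ambient metric of Gover and Leitner \cite{GL}. Ambient metrics that are affine in $\rho$ were found for Patterson-Walker metrics and their modifications in \cite{HSSTZ,HSSZ}, and for certain left-invariant metrics in \cite{ALLN}. That paper also contains an example in signature $(2,2)$ for which \eqref{quad} keeps its quadratic term, and our examples for $\fsl(\cH)$ are modelled on it. The relation between conformal and ambient holonomy was established in \cite{CGGH} and, beyond the critical order in even dimensions, by Hammerl \cite{H1}. In alternatives (1) and (2) the obstruction tensor vanishes. We make no claim of novelty for this consequence: the restrictions that a nonzero obstruction tensor places on the holonomy were found in \cite{LL,H2}, and the algebras $\fe(\fs)$ should be compared with the ideals classified in \cite[Section 6]{H2}. Our contribution is the linear equations for $h$, and the proof that they fail in the exceptional cases.

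Section \ref{fgsec} collects facts about equation \eqref{quad}, and Section \ref{linsec} gives two ways of solving it by linear equations. We prove Theorem \ref{main} in Section \ref{holsec} and Theorem \ref{sharp} in Section \ref{exsec}.

\section{The Fefferman-Graham equations for null Ricci Walker metrics}\label{fgsec}

\subsection{Conventions}
We use the metric to identify vectors with covectors and symmetric tensors with endomorphisms. The sign of $R_{ijkl}$ is such that
\begin{equation}\label{ricid}
\nabla^k\nabla_ih_{jk}=\nabla_i\nabla^kh_{jk}+R^k{}_{ij}{}^lh_{kl}+\Ric_i{}^lh_{jl}.
\end{equation}
Put $G=g+h$. By \cite[(3.17)]{FG}, the components of the Ricci tensor of \eqref{amb} that can be nonzero are
\begin{equation}\label{fg}
\begin{aligned}
\widetilde R_{ij}&=\rho\ddot G_{ij}-\rho G^{kl}\dot G_{ik}\dot G_{jl}
+\tfrac12G^{kl}\dot G_{kl}(\rho\dot G_{ij}-G_{ij})-\tfrac{n-2}2\dot G_{ij}+\Ric(G)_{ij},\\
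\widetilde R_{i\rho}&=\tfrac12G^{kl}(\nabla^G_k\dot G_{il}-\nabla^G_i\dot G_{kl}),\\
\widetilde R_{\rho\rho}&=-\tfrac12G^{kl}\ddot G_{kl}+\tfrac14G^{kl}G^{ij}\dot G_{ki}\dot G_{lj}.
\end{aligned}
\end{equation}

A metric $g$ splits the standard tractor bundle as $\cT=\R X\oplus TM\oplus\R Y$, where $X,Y$ are null, orthogonal to $TM$, and $\langle X,Y\rangle=1$. The tractor connection \cite{BEG} is
\begin{equation}\label{trac}
D_VX=V,\quad D_VU=\nabla_VU-\Sch(V,U)X-g(V,U)Y,\quad D_VY=\Sch(V).
\end{equation}
The tractors $X$ and $Y$ of the metric $e^{2\phi}g$ are
\begin{equation}\label{resc}
e^\phi X\quad\text{and}\quad e^{-\phi}\big(Y-\grad\phi-\tfrac12|\der\phi|^2X\big).
\end{equation}
The curvature $\Omega$ of $D$ annihilates $X$. It takes values in the parallel bundle of holonomy algebras, and so do its covariant derivatives. As our conclusions are local, we may pass to the universal cover and identify $\hol$-invariant subspaces with parallel subbundles of $\cT$. Since $X$ and its first two derivatives span $\cT$,
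\begin{equation}\label{dense}
\text{a nonzero parallel subbundle is not orthogonal to $X$ on any open set.}
\end{equation}

By \eqref{trac}, a totally null distribution $\cN$ makes $g$ a null Ricci Walker metric if and only if
\begin{equation}\label{HN}
\cH=\cN\oplus\R Y
\end{equation}
is parallel. Conversely, Lischewski \cite[Proposition 3]{Lis} proved that, near every point of a dense open set, a nonzero parallel totally null subbundle $\cH$ has the form \eqref{HN} for some metric in the conformal class.

\subsection{The quadratic equation}
Let $g$ be a null Ricci Walker metric, and let $\cS$ be the space of divergence free sections of $S^2\cN$.

\begin{proposition}[cf.\ \cite{ALLN}]\label{ricprop}
For $h\in\cS$, the metric $g+h$ is null Ricci Walker with the same $\cN$ and the same $\cS$. Its Ricci tensor lies in $\cS$ and is given by
\begin{equation}\label{ric}
2\Ric(g+h)_{ij}=2\Ric_{ij}-\Box h_{ij}+2R^k{}_{ij}{}^lh_{kl}+Q(h)_{ij}.
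\end{equation}
If $h\in\cS$ depends on $\rho$, then $2\Ric(\tg)=\cF(h)$. Every formal solution with image in $\cN$ is divergence free.
\end{proposition}

\begin{proof}
All covariant derivatives of a section of $S^2\cN$ take values in $S^2\cN$. Hence an expression vanishes as soon as two indices belonging to such sections are contracted. For any section $h$ of $S^2\cN$ it follows that $g+h$ has inverse $g^{ij}-h^{ij}$ and Levi-Civita connection $\nabla+C$, where
\[
2C^k_{ij}=\nabla_ih_j{}^k+\nabla_jh_i{}^k-\nabla^kh_{ij}+h^{kl}\nabla_lh_{ij}.
\]
We have $C^k_{kj}=0$ and
\begin{equation}\label{CW}
C(V,W)=\tfrac12(\nabla_Wh)(V)\qquad\text{for }W\in\cN .
\end{equation}
So $\cN$ stays parallel, and the divergence of sections of $S^2\cN$ is unchanged. The Ricci tensor changes by $\nabla_kC^k_{ij}-C^k_{il}C^l_{jk}$. In the product, only the terms in which both $k$ and $l$ occur as derivative indices survive, so it equals $\frac12\nabla_kh_{li}\nabla^lh^k{}_j$. For divergence free $h$, this and \eqref{ricid} give \eqref{ric}.

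Since $g(R(\cdot,\cdot)\cN,\cN^\perp)=0$, the right-hand side of \eqref{ric} is a section of $S^2\cN$. It is divergence free by the contracted Bianchi identity for $g+h$. Finally, for any section $h$ of $S^2\cN$ the three expressions in \eqref{fg} reduce to $\rho\ddot h-\frac{n-2}2\dot h+\Ric(g+h)$, $\frac12\dv\dot h$ and $0$. This gives the last two claims.
\end{proof}

In terms of coefficients, \eqref{quad} reads
\begin{equation}\label{rec}
(j+\partial_\ell)(2j-n+2\partial_\ell)h_j=-\big(\text{coefficient of $\rho^{j-1}$ in }2\Ric(g+h)\big).
\end{equation}
For $2j\ne n$ the operator on the left is invertible on polynomials in $\ell$ and preserves their degree. For $2j=n$ it is surjective, lowers the degree by one, and its kernel consists of the constants. Thus formal solutions with coefficients in $\cS$ exist, and for odd $n$ there is only one.

\begin{lemma}\label{loglem}
Let $n=2m$. If $h$ and $h'$ are formal solutions with image in $\cN$, then $h'_j-h_j$ has degree at most one in $\ell$ for all $j\le3m+1$.
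\end{lemma}

\begin{proof}
The right-hand side of \eqref{rec} consists, for $j\geq2$, of a term linear in $h_{j-1}$ and of terms bilinear in $h_i,h_{i'}$ with $i+i'=j-1$. The $h_j$ with $j<m$ are free of $\ell$, and $\deg h_m\le1$. By induction, $\deg h_j\le\frac{j+1}{m+1}$ for all $j$, and likewise for $h'$.

The difference $v=h'-h$ has $v_j=0$ for $j<m$, and $v_m$ is free of $\ell$. Its recursion involves $v_{j-1}$ and terms bilinear in $h_i+h'_i$ and $v_{i'}$. A second induction gives $\deg v_j\le\frac{j+1}{m+1}-1$, which is less than $2$ for $j\le3m+1$.
\end{proof}

Similarly, a linear equation \eqref{lin} amounts to a recursion
\begin{equation}\label{linrec}
(j+\partial_\ell)(j-1+a+\partial_\ell)h_j=\sum_{i=1}^{r}L^{(i)}(j+\partial_\ell)\,h_{j-i}+f_{j-1}.
\end{equation}
Here $r$ is fixed, the $L^{(i)}(j)$ are differential operators on $M$ that depend polynomially on $j$, and $f_j=0$ for large $j$. The degree in $\ell$ can increase only at $j=1-a$, and only by one. Hence
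\begin{equation}\label{onelog}
\text{a series $\textstyle\sum_{j\ge1}h_j\rho^j$ that satisfies \eqref{lin} has degree at most one in $\ell$.}
\end{equation}

\section{Two ways to linear equations}\label{linsec}

In this section $g$ is a null Ricci Walker metric and $\cH=\cN\oplus\R Y$.

\subsection{The curvature of the null subbundle}
Choose local functions $y_1,\dots,y_p$ whose level sets are the leaves of $\cN^\perp$. Then $e_0=Y$ and $e_a=\grad y_a$ form a frame of $\cH$. Indices $a,b,c$ run from $1$ to $p$, and Greek indices from $0$ to $p$. The tensors $\Gamma_0=\Sch$ and $\Gamma_a=\nabla\der y_a$ are symmetric with image in $\cN$, so they are sections of $S^2\cN$, and
\begin{equation}\label{frame}
D_Ve_0=\Gamma_0(V),\qquad D_Ve_a=\Gamma_a(V)-\der y_a(V)\,e_0 .
\end{equation}
In particular the frame is parallel along $\cN^\perp$, and the $e_a$ commute. For $W\in\cN^\perp$, the operator $D_W$ acts on tensors over $\cH$ by differentiating their components, and it agrees with $\nabla_W$ on tensors over $\cN$. The divergence of $h^{ab}e_a\otimes e_b$ is $e_a(h^{ab})e_b$.

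For $W\in\cN^\perp$ define $S_W\colon\cH\to S^2\cN$ by $S_W(e_\alpha)=D_W\Gamma_\alpha$. The connection forms in \eqref{frame} are combinations of the closed forms $\der y_b$, which vanish on $W$. Therefore
\begin{equation}\label{curv}
\Omega(W,V)w=S_W(w)(V)\quad(w\in\cH),\qquad R(W,V)w=S_W(w)(V)\quad(w\in\cN).
\end{equation}

A map $S\colon\cH\to S^2\cH$ and a covector $\eta\in\cH^*$ give an endomorphism $S^\eta$ of $\cH$, by contraction of $\eta$ with the first factor. We define $\tr S\in\cH$ by $\eta(\tr S)=\tr S^\eta$. For a subalgebra $\fg\subset\fgl(\cH)$ put
\[
\fg^{(1)}=\{S\colon\cH\to S^2\cH\mid S^\eta\in\fg\text{ for all }\eta\}.
\]
This is the first prolongation of the representation of $\fg$ on $\cH^*$. We will use it for
\begin{equation}\label{gdef}
\fg=\big\{A|_\cH\ \big|\ A\in\hol,\ A(\cH^\perp)\subset\cH,\ \tr(A|_\cH)=0\big\},
\end{equation}
which is an ideal in $\hol|_\cH$.

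\begin{lemma}\label{Slem}
For $W,W'\in\cN$ we have $S_W(W')=S_{W'}(W)$, $\tr S_W=0$ and $S_W\in\fg^{(1)}$.
\end{lemma}

\begin{proof}
Pair symmetry gives $R(W,W')=0$, so the first claim is the first Bianchi identity. The map $U\mapsto R(U,V)W$ has image in $\cN$ and trace $\Ric(V,W)=0$. By the first claim it agrees with $R(W,V)$ on $\cN$. Hence $\Omega(W,V)$ is trace free on $\cH$, and $\tr S_W=0$.

By \eqref{trac}, $D$ and $\nabla$ induce the same connection on $\cH^\perp/\cH=\cN^\perp/\cN$. For $Z,Z'\in\cN^\perp$ we have $g(R(W,V)Z,Z')=g(R(Z,Z')W,V)=0$ by \eqref{curv}. So $\Omega(W,V)$ maps $\cH^\perp$ into $\cH$. Each $S_W^\eta$ equals $\Omega(W,V)|_\cH$ for some $V$, and therefore lies in $\fg$.
\end{proof}

Now let $h\in\cS$ depend on $\rho$. The Levi-Civita connection of \eqref{amb} is given in \cite[Chapter 3]{FG}. For vector fields $U,V$ on $M$,
\begin{gather*}
\widetilde\nabla_VU=\nabla^G_VU-\tfrac t2\dot G(V,U)\partial_t+(\rho\dot G-G)(V,U)\partial_\rho,\qquad
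\widetilde\nabla_V\partial_\rho=\tfrac12G^{-1}\dot G(V),\\
\widetilde\nabla_{\partial_t}V=t^{-1}V,\qquad
\widetilde\nabla_{\partial_t}\partial_\rho=t^{-1}\partial_\rho,\qquad
\widetilde\nabla_{\partial_\rho}\partial_\rho=0 .
\end{gather*}
Hence the fields $t^{-1}\partial_\rho$ and $t^{-1}e_a$ span a parallel totally null distribution $\widetilde\cH$, and they are parallel along $\partial_t$ and $\partial_\rho$. Identifying them with $e_0$ and $e_a$, we obtain from \eqref{CW}
\begin{equation}\label{ambcon}
\widetilde\nabla_Ve_\alpha=D_Ve_\alpha+\sigma(e_\alpha)(V),\qquad
\sigma(e_0)=\tfrac12\dot h-\Sch,\quad\sigma(e_a)=\tfrac12D_{e_a}h .
\end{equation}

\subsection{Vanishing prolongation}

\begin{proposition}\label{prol}
If $\fg^{(1)}=0$, then \eqref{amb} is Ricci-flat for $h=2\rho\Sch$.
\end{proposition}

\begin{proof}
By Lemma \ref{Slem}, $S_W=0$ for all $W\in\cN$. This means that $\nabla_W\Sch=0$ and $R(W,\cdot)\cN=0$. Thus $Q(\Sch)=0$ and $R^k{}_{ij}{}^l\Sch_{kl}=0$. As $\Ric=(n-2)\Sch$, we get $\cF(2\rho\Sch)=-2\rho\,\Box\Sch$. It remains to prove that $\Box\Sch=0$.

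Let $\mathsf C_V(U,U')=(\nabla_U\Sch)(U',V)-(\nabla_{U'}\Sch)(U,V)$ be the Cotton tensor. The Bach tensor $B_{ij}$ is the sum of $\nabla^k(\nabla_k\Sch_{ij}-\nabla_j\Sch_{ik})$ and a contraction of $\Sch$ with the Weyl tensor. From \eqref{ricid}, $\Sch\in\cS$ and $R^k{}_{ij}{}^l\Sch_{kl}=0$ we obtain $B=\Box\Sch$. We use the standard formula for the divergence of the tractor curvature (see \cite{LL}), in which the signs will not matter:
\[
\Phi_V:=\tr_g(D_\cdot\Omega)(\cdot,V)=\pm(n-4)\,\mathsf C_V\pm X\wedge B(V)\ \in\ \hol .
\]
The two-form $\mathsf C_V$ vanishes on $\cN\times TM$ and on $\cN^\perp\times\cN^\perp$. Hence $\Phi_V$ annihilates $\cN$, maps $\cN^\perp$ into $\cN$, and maps $Y$ to $\pm B(V)\in\cN$. So $\Phi_V|_\cH\in\fg$ for all $V$. The map $e_0\mapsto B$, $e_a\mapsto0$ therefore lies in $\fg^{(1)}$, and $B=0$.
\end{proof}

\subsection{A transport equation}
Assume now that $\cH$ carries a parallel endomorphism $J$ with $J\cN\not\subset\cN$ at some point. The components of $J$ are constant along $\cN$. Near that point we can therefore choose sections $\xi,\zeta$ of $\cN$, with components constant along $\cN$, such that
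\begin{equation}\label{Yxi}
Y=J\xi+\zeta .
\end{equation}
We let $J$ act on the second factor of $\cH\otimes\cH$.

\begin{proposition}\label{transport}
With $\cB=JD_\xi+D_\zeta$, the series \eqref{exp} has coefficients in $\cS$ and is a formal solution.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\cK$ be the space of bundle maps $S\colon\cH\to S^2\cN$ with $S(Jw)=JS(w)$ and $\tr S=0$. If $S\in\cK$, then $JS=S\circ J$ again takes values in $S^2\cN$, and $\tr(JS)=J\tr S=0$. So $\cK$ is preserved by $J$. It is also preserved by $D_W$ for $W\in\cN$, and hence by $\cB$. Since $\Omega$ commutes with $J$, equation \eqref{curv} and Lemma \ref{Slem} give $S_W\in\cK$ for $W\in\cN$.

Put $T=JS_\xi+S_\zeta\in\cK$. Then $T(e_0)=\cB\Sch$. By Lemma \ref{Slem} and \eqref{Yxi},
\[
T(e_a)=JS_{e_a}(\xi)+S_{e_a}(\zeta)=S_{e_a}(Y)=D_{e_a}\Sch .
\]
As $\cB$ commutes with the $D_{e_a}$, the series $\sigma=\sum_{j\ge1}\frac{\rho^j}{j!}\cB^{j-1}T$ satisfies
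\[
\sigma(e_0)=\tfrac12\dot h-\Sch,\qquad\sigma(e_a)=\tfrac12D_{e_a}h .
\]
Its coefficients lie in $\cK$. The first identity then shows that $h$ takes values in $S^2\cN$, and the second that $\dv h=2\tr\sigma=0$.

\emph{Step 2.} By \eqref{ambcon} and Step 1, the endomorphism $J$, extended with components independent of $t$ and $\rho$, is parallel on $\widetilde\cH$. So it commutes with the curvature $\widetilde R$ of $\tg$ and with its divergence. The contracted Bianchi identity gives, for $w\in\widetilde\cH$,
\[
\pm\,\tg\big((\dv\widetilde R)(V)w,U\big)=(\widetilde\nabla_w\Ric(\tg))(V,U)-(\widetilde\nabla_U\Ric(\tg))(V,w).
\]
The last term vanishes, because $2\Ric(\tg)=\cF(h)$ is a section of $S^2\widetilde\cH$. Writing $\cF=\cF(h)$, we conclude that the map $e_0\mapsto\dot\cF$, $e_a\mapsto D_{e_a}\cF$ commutes with $J$. Evaluating it on \eqref{Yxi} gives $\dot\cF=\cB\cF$. Since $\dot h=2\Sch$ at $\rho=0$, the series $\cF$ vanishes at $\rho=0$. Hence all its coefficients vanish.
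\end{proof}

\section{Ambient metrics for reducible holonomy}\label{holsec}

\subsection{The exceptional algebras}
We need one consequence of the classification of irreducible linear Lie algebras with nonzero first prolongation, due to Cartan and to Kobayashi and Nagano \cite{Car,KN} (the list is reproduced in \cite{MS}):
\begin{quote}
$(*)$ An irreducible semisimple complex subalgebra of $\fgl(k,\mathbb C)$ with nonzero first prolongation is $\fsl(k,\mathbb C)$ or the Lie algebra of a symplectic form on $\mathbb C^k$.
\end{quote}
All other algebras on that list contain the scalars.

\begin{lemma}\label{levi}
Let $\cH$ be an invariant totally null subspace of dimension at least $2$, and assume that the algebra \eqref{gdef} is $\fs=\fsl(\cH)$ or $\fs=\fsp(\cH)$. Then, for some Witt decomposition $\cH\oplus\cE\oplus\cH^*$, either $\hol\supset\fe(\fs)$ or $\cE$ contains a nonzero invariant subspace.
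\end{lemma}

\begin{proof}
By Levi's theorem, $\fs$ lifts to a subalgebra of $\hol$ that acts trivially on $\cH^\perp/\cH$. Let $\cE$ be its space of invariants. By complete reducibility, $\cE$ is a non-degenerate complement of $\cH$ in $\cH^\perp$, and $\cH$ has an $\fs$-invariant complement $\cH'$ in $\cE^\perp$. Define $b\colon\cH'\to\cH$ by $\langle bv,v'\rangle=\langle v,v'\rangle$. Then
\begin{equation}\label{nullcomp}
\cH^*=\{v-\tfrac12bv\mid v\in\cH'\}
\end{equation}
is an invariant totally null complement. For the resulting decomposition, the lift of $\fs$ lies in the summand $\fgl(\cH)$ of \eqref{stab}.

The $\fs$-module $\mathfrak m=\fgl(\cH)\oplus\fso(\cE)\oplus\Lambda^2\cH$ contains no copy of $\cH$. Indeed, the centre of the complexified group acts on $\cH$ by a nontrivial character $\chi$, and on these three summands by $1$, $1$ and $\chi^2$. By Schur's lemma it follows that
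\[
\hol=(\hol\cap\mathfrak m)\oplus(\cH\wedge\cE_1)
\]
for a subspace $\cE_1\subset\cE$. Taking brackets shows that $\hol\cap\mathfrak m$ preserves $\cE_1$. So it preserves $\cE\cap\cE_1^\perp$, and this space is annihilated by $\cH\wedge\cE_1$. Thus $\cE\cap\cE_1^\perp$ is invariant. If it is zero, then $\cE_1=\cE$ and $\hol\supset\fe(\fs)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\emph{Step 1.} Suppose that there is a proper nonzero non-degenerate invariant subspace. We recall the argument for this known case. The subspace defines a parallel orthogonal involution $I\ne\pm\mathrm{id}$. If $\langle IX,X\rangle$ vanished on an open set, differentiation would give $IX=\pm X$, contradicting \eqref{dense}. By \eqref{resc} we can thus choose $g$, on a dense open set, with $\langle IX,X\rangle=\epsilon=\pm1$. Then $IX$ is null and orthogonal to $TM$, so $IX=\epsilon Y$. Differentiating this twice gives $I|_{TM}=\epsilon\Sch$ and $\nabla\Sch=0$. Hence $\Sch^2=\mathrm{id}$ and $g$ is adapted. The family $G=g((\mathrm{id}+\rho\Sch)^2\cdot,\cdot)$ of \cite{GL} has the same connection and Ricci tensor as $g$, and substitution shows that \eqref{fg} vanishes. This is alternative (1).

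\emph{Step 2.} We may now assume that every minimal invariant subspace is totally null. Suppose that some invariant totally null subspace carries an invariant non-scalar endomorphism $J$ with $J^2=\pm\mathrm{id}$. Write this subspace in the form \eqref{HN}, so that $\cN$ is its intersection with $X^\perp$. If $J^2=-\mathrm{id}$, then $J$ preserves no hyperplane. If $J^2=\mathrm{id}$, then a $J$-invariant hyperplane contains one of the two eigenspaces, and by \eqref{dense} this fails for $\cN$ on a dense open set. In both cases Proposition \ref{transport} gives alternative (2).

\emph{Step 3.} Assume that Step 2 does not apply, and consider the given minimal subspace $\cH$. The commutant of $\hol|_\cH$ is a real division algebra without a complex structure. So it is $\R$, and $\cH$ is absolutely irreducible. Consequently $\fs=\hol|_\cH\cap\fsl(\cH)$ is semisimple and absolutely irreducible, and the algebra $\fg$ of \eqref{gdef} is an ideal in $\fs$.

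If $\fg^{(1)}=0$, then Proposition \ref{prol} gives alternative (1), since $\Sch^2=0$. Otherwise $\fs^{(1)}\ne0$, and $(*)$, applied to the complexification of $\cH^*$, shows that $\fs=\fsl(\cH)$ or $\fs=\fsp(\cH)$. These algebras are simple, so $\fg=\fs$ and Lemma \ref{levi} applies. A minimal invariant subspace $\cH_1\subset\cE$ would be totally null and orthogonal to $\cH$. Then Step 2 would apply to $\cH\oplus\cH_1$ with $J=\mathrm{id}\oplus(-\mathrm{id})$. Hence there is no such subspace, and alternative (3) holds.

\emph{Step 4.} In alternative (1) we have $\rho\ddot h=2\rho\Sch^2$, and in alternative (2) we have $\rho\ddot h=\rho\cB\dot h$. Both equations are of the form \eqref{lin}. If (3) holds with $\dim\cH=2$, then $p=1$. In this case, as observed in \cite{ALLN}, every $h\in\cS$ satisfies $\nabla_{e_1}h=0$. So $Q(h)=0$ and \eqref{quad} is itself linear. \qed

\section{Examples with nonlinear equations}\label{exsec}

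\subsection{An ordinary differential equation}
Both families of examples are built from the Emden-Fowler equation
\begin{equation}\label{ode}
2\rho u''+(2-N)u'+u^2=0,\qquad u(0)=1,
\end{equation}
with an integer $N\ge4$. We fix a formal solution $u=\sum_{j\ge0}u_j\rho^j$. Its coefficients are polynomials in $\ell$, constant if $N$ is odd, and they satisfy
\begin{equation}\label{urec}
(j+\partial_\ell)(2j-N+2\partial_\ell)u_j=-\sum_{i+i'=j-1}u_iu_{i'} .
\end{equation}
In particular, $u_j$ is a positive number for $j<N/2$.

\begin{lemma}\label{odelem}
\begin{enumerate}
\item If $N$ is even, the first coefficient of degree greater than one in $\ell$ is $u_{N+1}$, and it has degree two.
\item If $N$ is odd, there is no relation $\sum_{i=0}^rc_i(j)u_{j-i}=0$, valid for all large $j$, with polynomials $c_i$ that are not all zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By positivity and \eqref{urec}, $u_{N/2}$ has degree exactly one. The first product in \eqref{urec} in which both factors contain $\ell$ is $u_{N/2}^2$, at $j=N+1$, and it is the only such product at that order.

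(2) Such a relation gives a nontrivial linear differential equation for $u$ over $F=\mathbb C(\rho)$. We first show that $u$ is then algebraic over $F$. The argument with leading forms is familiar from the theory of the first Painlev\'e equation.

On $F[\mathsf u,\mathsf v]$ extend $\der/\der\rho$ to a derivation $\vartheta$ by $\vartheta\mathsf u=\mathsf v$ and $2\rho\,\vartheta\mathsf v=(N-2)\mathsf v-\mathsf u^2$. Give $\mathsf u$ and $\mathsf v$ the weights $2$ and $3$. Then $\vartheta$ is the sum of a derivation that preserves the weight and of
\[
\vartheta_1=\mathsf v\,\partial_{\mathsf u}-\frac{\mathsf u^2}{2\rho}\,\partial_{\mathsf v},
\]
which raises it by one. The $F$-algebra homomorphism $\psi$ to $F[\tau^{-1}]$ with $\psi(\mathsf u)=-12\rho\tau^{-2}$ and $\psi(\mathsf v)=24\rho\tau^{-3}$ satisfies $\psi\circ\vartheta_1=\partial_\tau\circ\psi$.

The polynomials that vanish at $(u,u')$ form a $\vartheta$-invariant prime ideal. The linear equation gives an element $L$ of this ideal whose leading form is $L_{\rm top}=c\,\vartheta_1^s\mathsf u$, for some $s\ge0$ and $0\ne c\in F$. Thus $\psi(L_{\rm top})\ne0$. If $u$ were transcendental, the ideal would have height one, and would be generated by a polynomial $K$ of positive weight. There are no monomials of weight one, so $\vartheta K\in FK$, and hence $\vartheta_1K_{\rm top}=0$. Then $\psi(K_{\rm top})$ is a multiple of a negative power of $\tau$ that is annihilated by $\partial_\tau$, so it is zero. This is impossible, because $K_{\rm top}$ divides $L_{\rm top}$.

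So $u$ is algebraic, and we may embed $F(u)$ in the field of Puiseux series at $\rho=\infty$. Let $c\rho^\alpha$ be the leading term of $u$. In \eqref{ode} it produces the terms $c\alpha(2\alpha-N)\rho^{\alpha-1}$ and $c^2\rho^{2\alpha}$. If $\alpha>-1$, the second is dominant and cannot cancel. If $\alpha<-1$, the same is true of the first. Therefore $\alpha=-1$ and $c=-(N+2)$. Since $u\ne c/\rho$, there is a next term, with a rational exponent $\beta<-1$, and \eqref{ode} forces
\[
2\beta^2-N\beta-2(N+2)=0 .
\]
The discriminant is $(N+8)^2-32$. For a positive integer $k$, the number $k^2-32$ is a square only if $k=6$ or $k=9$. As $N\ge4$, the exponent $\beta$ is irrational, a contradiction.
\end{proof}

\subsection{The metrics}
Let $p\geq2$, and consider on $\R^n$ the flat metric of signature $(n_+,n_-)$
\[
g_0=2\,\der x^a\der y_a+\langle\der z,\der z\rangle,\qquad z\in\R^{n-2p},
\]
with $\cN$ spanned by $e_a=\partial/\partial x^a$. Put $\mu=0$ for $\fs=\fsl(\cH)$ and $\mu=2$ for $\fs=\fsp(\cH)$. Let $u$ solve \eqref{ode} with $N=n+2\mu$. We will define nonzero polynomial tensors $A_0,\dots,A_\mu\in\cS$, independent of $z$ and with $A_i$ homogeneous of degree $i+2$ in $x$, such that
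\begin{equation}\label{exmetric}
2\,\der t\,\der(\rho t)+t^2\big(g_0+H(\rho)\big),\qquad H(\rho)=\sum_{i=0}^\mu u^{(i)}(\rho)A_i,
\end{equation}
is Ricci-flat to all orders. By Proposition \ref{ricprop}, $g=g_0+H(0)$ is then a null Ricci Walker metric, with formal solution $H(\rho)-H(0)$. Note that $u^{(\mu)}(0)$ and $u^{(\mu+1)}(0)$ are positive, because $\mu+1<N/2$.

\smallskip
\emph{The special linear case.} Let $A_0=(\alpha|x|^2\delta^{ab}+\beta x^ax^b)\,\der y_a\der y_b$, with the Euclidean norm $|x|$. Its divergence is $(2\alpha+(p+1)\beta)x^ae_a$, and the components of $Q(A_0)$ are
\[
2p\alpha^2|x|^2\delta^{ab}-\big(4\alpha^2+4\alpha\beta+(p+1)\beta^2\big)x^ax^b .
\]
For $\alpha=\frac1{2p}$ and $\beta=-\frac1{p(p+1)}$ we get $A_0\in\cS$ and $Q(A_0)=A_0$. Also $\Box A_0=0$ for $g_0$. By Proposition \ref{ricprop}, applied to $g_0$, twice the Ricci tensor of \eqref{exmetric} is $(2\rho u''+(2-n)u'+u^2)A_0=0$.

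\smallskip
\emph{The symplectic case.} Let $p\ge3$ be odd. In the coordinates
\[
\bar y_0=t,\quad\bar y_a=ty_a,\quad\bar x^a=tx^a,\quad\bar z=tz,\quad
\bar x^0=t\big(\rho-x^ay_a-\tfrac12\langle z,z\rangle\big),
\]
the metric $\tg_0=2\,\der t\,\der(\rho t)+t^2g_0$ becomes $2\,\der\bar x^\alpha\der\bar y_\alpha+\langle\der\bar z,\der\bar z\rangle$. Let $\omega$ be the skew matrix whose nonzero entries above the diagonal are $\omega^{0p}=\omega^{12}=\omega^{34}=\dots=\omega^{p-2,p-1}=1$. Write $\partial_\alpha=\partial/\partial\bar x^\alpha$ and $\partial^\alpha=\omega^{\alpha\beta}\partial_\beta$. We use the ansatz of Pleba\'nski \cite{Pl}, in the form that describes null K\"ahler metrics \cite{Dun}:
\[
\tg=\tg_0+\partial^\alpha\partial^\beta\Theta\;\der\bar y_\alpha\der\bar y_\beta .
\]
The added tensor is divergence free. Formula \eqref{ric} for $\tg_0$ and the identity $\partial^\gamma f\,\partial_\gamma f'=-\partial_\gamma f\,\partial^\gamma f'$ give
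\begin{equation}\label{heaven}
2\Ric(\tg)=\partial^\alpha\partial^\beta\Big(-\Box_{\tg_0}\Theta+\tfrac12\,\partial^\gamma\partial^\delta\Theta\;\partial_\gamma\partial_\delta\Theta\Big)\der\bar y_\alpha\der\bar y_\beta .
\end{equation}
We choose
\[
\Theta=t^2u(\rho)\,q,\qquad q=-\tfrac1{12}w_1^2w_2^2,\qquad w_1=x^1+y_2x^p,\qquad w_2=x^2-y_1x^p,
\]
and denote derivatives of $q$ with respect to $w_1,w_2$ by subscripts. The functions $\rho,w_1,w_2$ are affine in $\bar x$. For $\{f,f'\}=\partial_\gamma f\,\partial^\gamma f'$ they satisfy $\{\rho,w_i\}=0$ and $\{w_1,w_2\}=t^{-2}$. Hence
\[
\tfrac12\,\partial^\gamma\partial^\delta\Theta\;\partial_\gamma\partial_\delta\Theta=u^2(q_{11}q_{22}-q_{12}^2)=u^2q .
\]
For $g_0$, the $w_i$ are harmonic and their differentials span a totally null space, so $\Box_{g_0}q=0$. For $f$ independent of $t$ one has $\Box_{\tg_0}(t^2f)=-2\rho\ddot f+(n+2)\dot f+\Box_{g_0}f$. The bracket in \eqref{heaven} is therefore $(2\rho u''-(n+2)u'+u^2)q$, which vanishes because $N=n+4$.

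For $f=w_1,w_2,\rho$, the one-form $\partial^\alpha f\,\der\bar y_\alpha$ equals $-\der y_2$, $\der y_1$ and
\[
\theta=-\der y_p+\sum_{i=1}^{(p-1)/2}\big(y_{2i}\,\der y_{2i-1}-y_{2i-1}\,\der y_{2i}\big),
\]
respectively. So $\tg$ has the form \eqref{exmetric}, with
\[
A_0=q_{22}\,\der y_1^2-2q_{12}\,\der y_1\der y_2+q_{11}\,\der y_2^2,\quad
A_1=2\theta\,(q_2\,\der y_1-q_1\,\der y_2),\quad A_2=q\,\theta^2 .
\]
These tensors are divergence free, because the vector field $\theta^\sharp$ annihilates $w_1$ and $w_2$.

Finally, by \eqref{CW} the connection matrices of $\tg$ on $\widetilde\cH=\mathrm{span}(\partial_\gamma)$ are $\frac12\omega^{\beta\delta}\partial_\delta\partial_\gamma(\partial^\alpha\Theta)$, and these preserve $\omega$. Restricting \eqref{ambcon} to $t=1$, $\rho=0$, we see that the bundle $\cH$ of the metric $g$ has a parallel symplectic form.

\subsection{Their conformal holonomy}

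\begin{lemma}\label{hollem}
On every connected open set, the conformal class of $g=g_0+H(0)$ satisfies $\fe(\fs)\subset\hol\subset\fs\ltimes(\cH\wedge\cH^\perp)$, and every nonzero parallel subbundle of $\cT$ contains $\cH$.
\end{lemma}

\begin{proof}
In \eqref{frame} we have $\Gamma_a=\frac12\partial H(0)/\partial x^a$ and $\Gamma_0=\frac12\dot H(0)$. As $H(0)$ is divergence free, the connection on $\cH$ is trace free. The constant vector fields in the $z$-directions are parallel for $g$, so $\hol$ acts trivially on $\cH^\perp/\cH$. Together with the parallel symplectic form in the second case, this gives the upper bound, and $\fg=\hol|_\cH\subset\fs$.

The bundle $\fg^{(1)}$ is parallel, so it contains all derivatives of the $S_{e_a}$ along $\cN$. The $\Gamma_a$ have degree $\mu+1$ in $x$, whereas the part of $\Gamma_0$ of degree $\mu+2$ is a nonzero multiple of $A_\mu$. Apply $\sum_aD_{e_a}^2$ to the $\Gamma_\alpha$ in the first case, and $D_{e_1}^2D_{e_2}^2$ in the second. With $\nu=\langle X,\cdot\rangle|_\cH$, we find that $\fg^{(1)}$ contains $\nu\otimes\sum_ae_a\otimes e_a$, respectively $\nu\otimes\theta^\sharp\otimes\theta^\sharp$. Thus at every point $\fg$ contains $\nu\otimes v$ for all $v\in\ker\nu$ in the first case, and for some $v\ne0$ in the second.

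Trivialise $\cH$ near a point by radial parallel transport, so that $\fg$ is a fixed algebra. By \eqref{trac}, $\nu$ and its first derivatives span $\cH^*$. Hence the multiples of the values of $\nu$ contain an open subset of $\cH^*$. In the first case, a matrix orthogonal to $\fg$ for the trace form has all these covectors as eigenvectors, so it is scalar. In the second case, under $\fsp(\cH)\cong S^2\cH^*$ the element $\nu\otimes v$ is a nonzero multiple of $\nu^2$, and these squares span $S^2\cH^*$. In both cases $\fg=\fs$.

If the lower bound failed, Lemma \ref{levi} would give a local parallel section of $\cH^\perp$ that is not in $\cH$. It has the form $Z+\lambda Y+w$, where $Z\ne0$ is a constant vector in the $z$-directions, $\lambda=\langle Z,z\rangle$ and $w\in\cH$. By \eqref{trac}, $Dw=-\lambda\Sch$. So the components of $w$ depend only on $y$, and then $Dw$ is independent of $z$. This is a contradiction, since $\Sch$ is independent of $z$ and nonzero on a dense set.

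Now let $\cV\ne0$ be a parallel subbundle. As $\cH$ is irreducible, it suffices to show that $\cV\cap\cH\ne0$. If $\cE\ne0$, this follows from Engel's theorem, because $\cH\wedge\cH^\perp\subset\hol$ acts nilpotently with common kernel $\cH$.

If $\cE=0$ and $\cV\cap\cH=0$, then $\cV$ is a complement of $\cH$. By \eqref{nullcomp} we may take it to be totally null. Let $w$ be the projection of $X$ to $\cH$ along $\cV$. Then $2\langle w,X\rangle=\langle X,X\rangle=0$, $\Omega w=0$, and $D_Ww=W$ for $W\in\cN$. So locally $w=(x^a+c^a(y))e_a$, and \eqref{curv} gives $(x^a+c^a)D_{e_b}\Gamma_a=0$. The part of highest degree in $x$ of this equation says that $\partial A_\mu/\partial x^b=0$ for all $b$, which is false.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
Let $\hat g=e^{2\phi}g$ be an adapted metric on a small connected open set. If its Schouten tensor were a parallel involution, then extending it by exchanging the tractors $X$ and $Y$ of $\hat g$ would give a parallel involution of $\cT$. The two eigenbundles cannot both contain $\cH$, so Lemma \ref{hollem} excludes this. Hence $\hat g$ is null Ricci Walker for some distribution $\hat\cN$, and the corresponding parallel subbundle $\hat\cH$ contains $\cH$.

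In particular $Y\in\hat\cH$. So $\hat\cH=\hat\cN\oplus\R Y$ in the splitting of $g$, and $\hat\cN\supset\cN$ is parallel for $g$. By \eqref{resc}, $\grad\phi\in\hat\cN$. The quotient $\hat\cN/\cN$ is a constant totally null subspace in the $z$-directions. After a linear change of $z$ we may count some of the $z$-coordinates among the $x^a$ and $y_a$, in such a way that $\hat\cN$ is spanned by the $\partial/\partial x^a$. Then $\phi=\phi(y)$.

Put $\kappa=e^{-2\phi}$. The substitution $(t,\rho,x)\mapsto(e^\phi t,\kappa\rho,x-\kappa\rho\,\partial_y\phi)$ transforms \eqref{exmetric} into $2\,\der t\,\der(\rho t)+t^2(\hat g+\hat h)$, where
\[
\hat g+\hat h=e^{2\phi}\Big(g_0+\sum_{i=0}^\mu u^{(i)}(\kappa\rho)\,A_i(x-\kappa\rho\,\partial_y\phi,\,y)\Big)
+2\rho\Big(\der\phi^2-\frac{\partial^2\phi}{\partial y_a\partial y_b}\der y_a\der y_b\Big).
\]
Thus $\hat h$ is a formal solution for $\hat g$ with image in $\hat\cN$.

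Let $n$ be odd. Then $\hat h$ is the only such solution. As the $A_i$ are polynomials, for large $j$ we have
\[
\hat h_j=\kappa^j\sum_{i=0}^{r'}u_{j+\mu-i}\,B_i(j),\qquad B_0(j)=e^{2\phi}\,\frac{(j+\mu)!}{j!}\,A_\mu,
\]
with a fixed $r'$ and tensors $B_i(j)$ that are polynomial in $j$. Suppose that $\hat h$ satisfies an equation \eqref{lin}, and insert this expression into \eqref{linrec}. Every derivative of $\kappa^{j-i}$ is $\kappa^j$ times a polynomial in $j$ with smooth coefficients. Divide by $\kappa^j$ and evaluate one component at a point where that component of $A_\mu$ is nonzero. The result is a linear recurrence for the $u_j$ with polynomial coefficients, in which the coefficient of $u_{j+\mu}$ is a nonzero multiple of $j(j-1+a)(j+\mu)!/j!$. This contradicts Lemma \ref{odelem}(2).

Let $n=2m$, so that $m\ge2$. By Lemma \ref{odelem}(1), the coefficient of $\ell^2$ in $\hat h_j$, for $j=N+1-\mu=2m+1+\mu$, is a nowhere vanishing function times $A_\mu$. Since $2m+1+\mu\le3m+1$, Lemma \ref{loglem} shows that every formal solution for $\hat g$ with image in $\hat\cN$ has this same term. By \eqref{onelog}, none of them satisfies an equation \eqref{lin}. Together with Lemma \ref{hollem}, this proves the theorem. \qed

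\end{document}
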